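\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}

\title{The growth of torsion on abelian varieties\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
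\maketitle

\begin{abstract}
We determine the optimal exponent for the growth of the torsion of a fixed abelian variety in separable extensions of a finitely generated field of characteristic $p$. This proves, unconditionally, the analogue of a conjecture of Hindry and Ratazzi. Over global function fields we also determine the exponent for arbitrary finite extensions. It involves the Newton slopes, and it is strictly larger already for a generic abelian threefold.
\end{abstract}

\noindent\textbf{MSC classes:} 11G10, 14K15, 14F30, 14G17

\section{Introduction}
Let $A$ be a non-zero abelian variety over a finitely generated field $K$. The group $A(L)_\tors$ is finite for every finite extension $L/K$, and we ask how large it can be in terms of $[L:K]$.

\begin{definition}
We let $\beta(A)\in[0,\infty]$ be the infimum of the real numbers $b$ for which $|A(L)_\tors|/[L:K]^b$ is bounded as $L$ ranges over the finite extensions of $K$. We define $\beta_s(A)$ in the same way, allowing only separable extensions.
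\end{definition}

Over $\Kb$ the variety $A$ is isogenous to a product $\prod_{i=1}^rA_i^{m_i}$ with the $A_i$ simple and pairwise non-isogenous. For $\emptyset\ne I\subseteq\{1,\dots,r\}$ set $A_I=\prod_{i\in I}A_i^{m_i}$. When $K$ is a number field, Hindry and Ratazzi \cite{HR1,HR2} conjectured that $\beta(A)$ is the maximum of $2\dim A_I/\dim\operatorname{MT}(A_I)$, where $\operatorname{MT}$ is the Mumford--Tate group. Their work on this conjecture led them to ask which roots of unity lie in a torsion field, a question answered by Lombardo \cite{Lom}. Le Fourn, Lombardo and Zywina \cite{LLZ} later showed that the conjecture, taken for all $A$, is equivalent to the Mumford--Tate conjecture.

We do not prove the Mumford--Tate conjecture, and we obtain nothing new over number fields. What we solve is the same problem in characteristic $p$, with no conjectural input. Optimal bounds for elliptic curves and Drinfeld modules are due to Breuer \cite{Bre}, and other questions on torsion in characteristic $p$ have been settled recently in \cite{BP,Chen}. To our knowledge the exponents had not been determined for general abelian varieties.

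From now on $K$ has characteristic $p>0$. Let $d_I$ be the dimension of the \emph{geometric} monodromy group of $A_I$, that is, of the Zariski closure of the image of $\Gal(K_s/K\overline{\F}_p)$ acting on $V_\ell(A_I)$. Here $K_s$ is the separable closure, $K$ is enlarged so that $A_I$ is defined over it, and the choice of $\ell\ne p$ is immaterial.

\begin{theorem}\label{thm_sep}
Let $A$ be a non-zero abelian variety over a finitely generated field of characteristic $p$. Then
\[
\beta_s(A)=\gamma(A):=\max_{I}\frac{2\dim A_I}{d_I}.
\]
\end{theorem}

\begin{remark}
We read the quotient as $\infty$ if $d_I=0$. By a theorem of Grothendieck (see \cite{Oort}) this occurs only when some $A_i$ is isogenous to a variety defined over $\overline{\F}_p$. The geometric group appears in place of the arithmetic one because, for suitable $n$, adjoining the $n$-th roots of unity and the other constants in $K(A[n])$ costs only a degree $n^{o(1)}$.
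\end{remark}

Inseparable extensions bring in new invariants. Let $Z$ be the centre of $\End(A_{\Kb})\otimes\Q$, and enlarge $K$ so that all endomorphisms are rational. Up to isogeny, $A[p^\infty]$ is a product of $p$-divisible groups $X_\p$ indexed by the primes $\p\mid p$ of $Z$. Let $f_\p$ be the height of the \'etale quotient of $X_\p$, and let $s_\p$ be the least positive slope of $X_\p$, with $s_\p=\infty$ if $X_\p$ is \'etale. (Slopes are normalised so that $\mu_{p^\infty}$ has slope $1$.) Put $\mathcal P=\{\p: f_\p>0\}$. For $J\subseteq\mathcal P$, let $e(J)$ be the dimension of the $p$-adic Lie group through which $\Gal(K_s/K)$ acts on $\prod_{\p\in J}X_\p(\Kb)$.

\begin{definition}
For $x\in\mathbb R_{\ge0}^{\mathcal P}$ set
\[
\delta(x)=\int_0^\infty e(\{\p:x_\p>t\})\,dt+\max_\p\frac{x_\p}{s_\p},
\qquad\text{and let}\qquad
\gamma_p(A)=\sup_{x\ne0}\frac{\sum_\p f_\p x_\p}{\delta(x)}.
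\]
If $\mathcal P$ is empty we set $\gamma_p(A)=0$.
\end{definition}

\begin{theorem}\label{thm_all}
Let $K$ be a global function field, and suppose that $\gamma(A)<\infty$. Then $\gamma_p(A)$ is a rational number and
\[
\beta(A)=\max\{\gamma(A),\gamma_p(A)\}.
\]
If $\gamma_p(A)>\gamma(A)$, then $\limsup_{[L:K]\to\infty}|A(L)_\tors|/[L:K]^{\gamma_p(A)}$ is finite and positive.
\end{theorem}

One might expect the $p$-primary torsion to be negligible, since its rank is at most half that of the $\ell$-primary torsion. The following two examples, both over global function fields, show that it can dominate.

\begin{example}\label{ex_Sp}
Suppose that $A$ has dimension $g$, geometric monodromy $\Sp_{2g}$ and $p$-rank $f\geq1$, and let $s$ be its least positive slope. We show in section \ref{sect_example} that
\[
\beta_s(A)=\frac2{2g+1},\qquad \beta(A)=\max\Big\{\frac2{2g+1},\ \frac f{f^2+1/s}\Big\}.
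\]
For ordinary $A$ the second term is $g/(g^2+1)$, and it is the larger one as soon as $g\ge3$. If $f=1$ and $s=1/2$, then $\beta(A)=1/3$ however large $g$ is.
\end{example}

\begin{example}
Suppose that $A$ is ordinary, has real multiplication by a field $F$ of degree $g=\dim A$, and has geometric monodromy a form of $\operatorname{SL}_2^g$. Then $\beta_s(A)=2/3$. The rational $p$-adic Tate module is free of rank one over $F\otimes\Q_p$, so $e(\mathcal P)\le g$. Taking $x=(1,\dots,1)$ gives $\beta(A)\ge g/(g+1)$.
\end{example}

The proofs start from the submodularity of field degrees, which lets us consider only Galois-stable subgroups. The idea is that of the slope argument applied in \cite{LLZ} to subspaces of Tate modules. Applied directly to finite subgroups, it makes the smoothness and connectedness estimates for stabilisers of \cite{Lom} unnecessary, and it works equally well for inseparable extensions. The degrees of the stable subgroups are then computed from deep results on monodromy, recalled in section \ref{sect_known}.

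\section{The exponent $\beta_s$}
\subsection{Preliminaries}
All the invariants above are unchanged by isogenies and by finite separable extensions of $K$. We may therefore assume that $A=\prod A_i^{m_i}$, that all endomorphisms are defined over $K$, and that $\End(A)$ contains the maximal order $\mathcal O_Z$ of $Z$. Let $k$ be the field of constants of $K$, and put
\[
G_K=\operatorname{Aut}(\Kb/K)=\Gal(K_s/K),\qquad \Delta=\Gal(K_s/K\overline k).
\]

For every prime $\ell$, \emph{including} $\ell=p$, set $T_\ell=\varprojlim A[\ell^n](\Kb)$ and $V_\ell=T_\ell\otimes\Q$, so that $A(\Kb)[\ell^\infty]=V_\ell/T_\ell$. We have $T_\ell=\bigoplus T_\lambda$, the sum being over the primes $\lambda\mid\ell$ of $Z$. When $\ell=p$ we retain only the primes in $\mathcal P$. For a tuple $\n=(n_\lambda)_{\lambda\mid\ell}$ of non-negative integers we write
\[
H_\ell(\n)=\bigoplus_\lambda\ell^{-n_\lambda}T_\lambda/T_\lambda,\qquad J_t(\n)=\{\lambda:n_\lambda\ge t\}\quad(t=1,2,\dots).
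\]
If a group $\Pi$ acts on $H$, we denote by $\Pi|_H$ its image in $\operatorname{Aut}H$ and by $\#\Pi|_H$ the order of this image. The constants implied by $\ll$, $\asymp$ and $O(1)$ depend only on $A/K$ unless otherwise stated.

Fix a smooth variety $U/k$ with function field $K$ over which $A$ extends to an abelian scheme with constant Newton polygon. Let $\mathcal M$ be its contravariant Dieudonn\'e $F$-isocrystal.

Set $\Sigma=\operatorname{Hom}(Z,\overline\Q)$ and choose embeddings $\overline\Q\to\overline\Q_\ell$ for all $\ell$. A subset $S\subseteq\Sigma$ cuts out direct summands $V_{\ell,S}$ of $V_\ell\otimes\overline\Q_\ell$, for $\ell\ne p$, and $\mathcal M_S$ of $\mathcal M\otimes\overline\Q_p$. They all have the same rank $v(S)$. A set $J$ of primes of $Z$ above $\ell$ will be identified with the set of elements of $\Sigma$ inducing them.

\subsection{Known results on monodromy}\label{sect_known}
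For $\ell\ne p$ let $\Gamma_\ell$ be the image of $\Delta$ in $\GL(T_\ell)$, and let $G_\ell$ be its Zariski closure in $\GL(V_\ell)$.

\begin{theorem}\label{thm_ell}
After a finite separable extension of $K$, and after any further one, the following hold for $\ell\neq p$.
\begin{enumerate}
\item The $G_K$-module $V_\ell$ is semisimple with commutant $\End(A)\otimes\Q_\ell$. For large $\ell$, the $G_K$-module $A[\ell]$ is semisimple with commutant $\End(A)/\ell$.
\item The group $G_\ell$ is connected and semisimple, and $\Gamma_\ell$ is open in $G_\ell(\Q_\ell)$.
\item For large $\ell$, the inverse image of $\Gamma_\ell$ in the simply connected cover of $G_\ell$ is $\mathcal G_\ell(\Z_\ell)$, for a semisimple model $\mathcal G_\ell/\Z_\ell$ of this cover.
\item The image of $\Delta$ in $\prod_{\ell\ne p}\Gamma_\ell$ is open.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) is due to Zarhin and Mori, see \cite{MB,Zar}. In (2), semisimplicity is proved in \cite{Del} and connectedness in \cite{LP}. Openness follows because a Lie algebra and its algebraic hull have the same derived algebra \cite[II.7.9]{Bor}. Part (3) is the maximality theorem of Cadoret, Hui and Tamagawa \cite{CHT}, and (4) is the main result of \cite{BGP}.
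\end{proof}

We assume from now on that these properties hold, and also that $G_K$ acts on $T_p$ through a pro-$p$ group. By the \emph{geometric monodromy group} of a convergent or overconvergent $F$-isocrystal we mean the Tannaka group of the underlying isocrystal.

\begin{theorem}\label{thm_p}
The following hold.
\begin{enumerate}
\item $\mathcal M$ is a semisimple overconvergent $F$-isocrystal, and its endomorphisms are those induced by $\End(A)\otimes\Q_p$.
\item Restriction of convergent $F$-isocrystals from $U$ to $\operatorname{Spec}K$ is fully faithful.
\item If $\mathcal N$ is an irreducible overconvergent $F$-isocrystal on $U$ with constant slopes, then every non-zero convergent sub-$F$-isocrystal of $\mathcal N$ contains the part of $\mathcal N$ of least slope.
\item For an overconvergent $F$-isocrystal with constant slopes, the convergent geometric monodromy group is the stabiliser of the slope filtration in the overconvergent one.
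\item Unit-root convergent $F$-isocrystals on $U$ are equivalent to $p$-adic representations of $\pi_1(U)$, and the slope zero part of $\mathcal M$ corresponds to the dual of $V_p$. After extension of scalars, the geometric monodromy group of a unit-root object is a subgroup of the Zariski closure of the image of $\pi_1(U)$.
\end{enumerate}
\end{theorem}
\begin{proof}
In (1), overconvergence is proved in \cite{Ete}, and the endomorphisms are determined by \cite{dJ,Ked}. For semisimplicity see \cite{Pal,DA1}: the object $\mathcal M$ is pure, hence geometrically semisimple, and Frobenius acts semisimply at closed points. For (2) see \cite{dJ,DK}. Part (3) is the minimal slope theorem and part (4) is the parabolicity theorem. Both are due to D'Addezio \cite{DA2}, who builds on work of Tsuzuki \cite{Tsu}. Part (5) is due to Katz and Crew, see \cite{Crew}.
\end{proof}

The trace of an endomorphism of an abelian variety over a finite field is the same in all realisations. Hence the $V_{\ell,S}$ and the dual of $\mathcal M_S$ form a pure semisimple compatible system. The independence theorem for such systems gives:

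\begin{theorem}[Chin \cite{Chin}, D'Addezio \cite{DA1}]\label{thm_indep}
The dimension $d(S)$ of the geometric monodromy group of $V_{\ell,S}$ depends neither on $\ell\ne p$ nor on the embedding $\overline\Q\to\overline\Q_\ell$. The overconvergent geometric monodromy group of $\mathcal M_S$ has a semisimple identity component of dimension $d(S)$.
\end{theorem}

\subsection{Proof of theorem \ref{thm_sep}: preliminary reductions}
We call a finite subgroup of $A(\Kb)$ \emph{stable} if it is preserved by $G_K$ and by $\End(A)$.

\begin{lemma}\label{lemma_stable}
Let $M$ be either $A(\Kb)_\tors$ or $A(K_s)_\tors$, and let $b,C>0$. If $|H|\le C[K(H):K]^b$ for all stable subgroups $H$ of $M$, then the same inequality holds for all finite subgroups of $M$.
\end{lemma}
\begin{proof}
Fix $n$, and for $H\subseteq M[n]$ put $\phi(H)=\log|H|-b\log[K(H):K]$. Let $H,H'$ have fields $L,L'$. Then $K(H+H')=LL'$ and $K(H\cap H')\subseteq L\cap L'$. Since $[LL':L']\le[L:L\cap L']$, we get
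\[
\phi(H+H')+\phi(H\cap H')\ge\phi(H)+\phi(H').
\]
So the sum of two subgroups maximising $\phi$ also maximises $\phi$, and there is a largest such subgroup $H_0$. As $\phi$ is $G_K$-invariant, $G_K$ preserves $H_0$. For $\alpha\in\End(A)$ the group $H_0+\alpha H_0$ has the same field as $H_0$, so it equals $H_0$. Thus $H_0$ is stable, and $\phi\le\phi(H_0)\le\log C$.
\end{proof}

\begin{lemma}\label{lemma_shape}
Every stable subgroup contains, with index $O(1)$, a subgroup of the form $\bigoplus_\ell H_\ell(\n_\ell)$.
\end{lemma}
\begin{proof}
Let $R_\lambda$ be the $\Z_\ell$-algebra generated by $G_K$ and $\End(A)$ in $\End(T_\lambda)$. We first check that $V_\lambda$ is a simple $R_\lambda\otimes\Q$-module.

For $\ell\ne p$ this follows from theorem \ref{thm_ell}(1), because the commutant of $G_K$ on $V_\lambda$ is a simple algebra. For $\ell=p$, theorem \ref{thm_p}(1) shows that the $\lambda$-part of $\mathcal M$ is $\mathcal N^a$ with $\mathcal N$ irreducible, and that $\End(A)\otimes\Q_p$ induces on it all matrices in $M_a(\Q_p)$. By theorem \ref{thm_p}(3), the slope zero part of $\mathcal N$ is irreducible. Hence $V_\lambda=W^a$ for an irreducible $G_K$-module $W$, and simplicity follows.

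By compactness there is $c_\lambda\geq0$ such that $R_\lambda y\supseteq\ell^{c_\lambda}T_\lambda$ for every $y\in T_\lambda\setminus\ell T_\lambda$. For large $\ell$, the algebra $\End(A)/\ell$ is semisimple with centre $\mathcal O_Z/\ell$, so $T_\lambda/\ell$ is a simple $R_\lambda$-module by theorem \ref{thm_ell}(1). Nakayama's lemma then allows us to take $c_\lambda=0$.

A stable subgroup is the sum of its $\lambda$-parts. If such a part has exponent $\ell^n$, it contains the $\ell^{\max(n-c_\lambda,0)}$-torsion of $V_\lambda/T_\lambda$. Almost all $c_\lambda$ vanish, so the lemma follows.
\end{proof}

\begin{lemma}\label{lemma_slope}
If $\gamma=\gamma(A)$ is finite, then $v(S)\le\gamma\,d(S)$ for every $S\subseteq\Sigma$.
\end{lemma}
\begin{proof}
The number $d(S)$ is the sum of the dimensions of those simple factors of $G_{\ell,\overline\Q_\ell}$ that act non-trivially on $V_{\ell,S}$. Therefore $d(S\cup S')+d(S\cap S')\le d(S)+d(S')$, while $v$ is additive. As in lemma \ref{lemma_stable}, the function $v-\gamma d$ has a largest maximiser $S_0$.

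Changing the embedding $\overline\Q\to\overline\Q_\ell$ in theorem \ref{thm_indep} shows that $d$ is invariant under $\Gal(\overline\Q/\Q)$. So $S_0$ is Galois-stable. It is then either empty or the set of embeddings of the centre of $\End(A_I)\otimes\Q$ for some $I$. In both cases $v(S_0)-\gamma d(S_0)\le0$.
\end{proof}

\subsection{Orders of Galois images}
\begin{lemma}\label{lemma_fixed}
Fix a prime $\ell$, possibly equal to $p$, and a closed subgroup $\Pi$ of $\prod_{\lambda\mid\ell}\GL(T_\lambda)$. Let $\epsilon(J)$ be the dimension of its projection to $\prod_{\lambda\in J}\GL(T_\lambda)$. Then, with constants depending on $\Pi$ but not on $\n$,
\[
\#\Pi|_{H_\ell(\n)}\asymp\ell^{\sum_t\epsilon(J_t(\n))}.
\]
\end{lemma}
\begin{proof}
We may replace $\Pi$ by a uniform open subgroup $\exp\Lambda$, where $\Lambda\subseteq\ell^2\End(T_\ell)$ is a Lie lattice. The exponential preserves Haar measure, and $\exp Y$ fixes $H_\ell(\n)$ pointwise exactly when $Y$ kills it. The order we want is therefore the index in $\Lambda$ of the lattice of those $Y$ with $Y_\lambda\equiv0\pmod{\ell^{n_\lambda}}$ for all $\lambda$.

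There are finitely many ways to order the primes $\lambda$, so we may fix one and suppose that $n_1\ge n_2\ge\cdots$. Write $\Lambda=\bigoplus\Lambda_i$, where $\bigoplus_{j>i}\Lambda_j$ is the kernel of the projection to the first $i$ factors. The $i$-th projection is injective on $\Lambda_i$ and vanishes on $\Lambda_j$ for $j>i$. Solving the congruences in order, we find that our lattice contains $\bigoplus\ell^{n_i}\Lambda_i$ with bounded index. Finally, $\sum_i n_i\operatorname{rk}\Lambda_i=\sum_t\epsilon(J_t(\n))$.
\end{proof}

For large $\ell$ let $\Gamma^\circ_\ell$ be the image of $\mathcal G_\ell(\Z_\ell)$ in $\Gamma_\ell$. For the remaining $\ell\ne p$ let $\Gamma_\ell^\circ$ be an open pro-$\ell$ subgroup of $\Gamma_\ell$. By theorem \ref{thm_ell}(4), we can choose these groups, and the meaning of ``large'', so that the image of $\Delta$ contains $\prod\Gamma_\ell^\circ$.

\begin{lemma}\label{lemma_uniform}
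Uniformly in $\ell\ne p$ and $\n$ we have
\[
\#\Gamma^\circ_\ell|_{H_\ell(\n)}\gg\ell^{\sum_td(J_t(\n))}.
\]
Moreover $\#\Gamma_\ell|_{A_I[\ell]}\ll\ell^{d_I}$.
\end{lemma}
\begin{proof}
Lemma \ref{lemma_fixed} and theorem \ref{thm_ell}(2) deal with any finite set of primes, so we may assume that $\ell$ is large. Write $\mathcal G_\ell=\prod\mathcal G_j$ as the product of its $\Q_\ell$-simple factors, and let $\g=\bigoplus\g_j$ be its Lie algebra over $\Z_\ell$. Each $\g_j/\ell$ is a simple Lie algebra, and each $\mathcal G_j(\F_\ell)$ is quasi-simple of order $\asymp\ell^{\dim\mathcal G_j}$.

The group $\mathcal G_j$ is quasi-split, and $\g_j$ is generated by the nilradicals of two opposite Borel subalgebras. The elements of these nilradicals are logarithms of unipotent elements of $\mathcal G_j(\Z_\ell)$. Since $\ell>2\dim A$, it follows that $\g$ preserves $T_\ell$.

Suppose that $\g_j$ acts as zero on $T_\lambda/\ell$. From $\g_j=[\g_j,\g_j]$ we deduce inductively that it acts as zero modulo every power of $\ell$, and hence on $V_\lambda$. Thus, for any set $J$ of primes above $\ell$, the image of $\g$ in $\End(\bigoplus_{\lambda\in J}T_\lambda/\ell)$ has order exactly $\ell^{d(J)}$.

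Put $H=H_\ell(\n)$. For $t\ge2$ the elements $\exp(\ell^{t-1}Y)$, with $Y\in\g$, act trivially on $H[\ell^{t-1}]$. By the previous paragraph they induce $\ell^{d(J_t(\n))}$ distinct automorphisms of $H[\ell^t]$.

The action on $H[\ell]$ factors through $\prod\mathcal G_j(\F_\ell)$. Taking logarithms of unipotent elements, we see that $\mathcal G_j(\F_\ell)$ acts trivially on $H[\ell]$ only if $\mathcal G_j$ acts trivially on $\bigoplus_{\lambda\in J_1(\n)}V_\lambda$. By quasi-simplicity, $\#\Gamma_\ell^\circ|_{H[\ell]}\asymp\ell^{d(J_1(\n))}$. Multiplying over $t$ proves the first assertion.

For the second, note that $\Gamma_\ell/\Gamma_\ell^\circ$ embeds in $H^1(\Q_\ell,\mu)$, where $\mu$ is the kernel of the simply connected cover. The order of $\mu$ is bounded, and so is that of $H^1(\Q_\ell,\mu)$.
\end{proof}

\begin{proposition}\label{prop_product}
Suppose that $\gamma=\gamma(A)$ is finite. Let $H=H'\oplus H_p$, where $H'=\bigoplus_{\ell\ne p}H_\ell(\n_\ell)$ is finite and $H_p=H_p(\n_p)$. For every $\varepsilon>0$ we have
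\[
|H'|\ll_\varepsilon[K(H):K(H_p)]^{\gamma+\varepsilon}.
\]
\end{proposition}
\begin{proof}
Let $\Delta'$ be the kernel of the action of $\Delta$ on $T_p$, so that $\Delta/\Delta'$ is a pro-$p$ group. Each $\Gamma_\ell^\circ$ is topologically generated by pro-$\ell$ subgroups, and these die in every pro-$p$ quotient. Hence the image of $\Delta'$ still contains $\prod\Gamma_\ell^\circ$. Since $\Delta'$ fixes $K(H_p)$, we obtain
\[
[K(H):K(H_p)]\ge\prod_{\ell\ne p}\#\Gamma_\ell^\circ|_{H_\ell(\n_\ell)}.
\]
Lemmas \ref{lemma_slope} and \ref{lemma_uniform} give a constant $C$ such that
\[
|H_\ell(\n)|=\ell^{\sum_tv(J_t(\n))}\le\ell^{\gamma\sum_td(J_t(\n))}\le C\big(\#\Gamma^\circ_\ell|_{H_\ell(\n)}\big)^\gamma .
\]
Therefore $|H'|\le C^\omega[K(H):K(H_p)]^\gamma$, where $\omega$ is the number of primes dividing $|H'|$. To conclude, note that $C^\omega\ll_\eta|H'|^\eta$ for every $\eta>0$.
\end{proof}

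\subsection{Inseparability}
For $\p\in\mathcal P$, let $N_\p(n)$ be the least $N\geq0$ such that all points of $X_\p[p^n](\Kb)$ are defined over $K_s^{1/p^N}$. D'Addezio \cite{DA2} used the minimal slope theorem to prove finiteness results for $A(K_s)[p^\infty]$. We need the following quantitative form of that idea.

\begin{proposition}\label{prop_insep}
We have $N_\p(n)=n/s_\p+O(1)$.
\end{proposition}
\begin{proof}
If $X=X_\p$ is \'etale then $N_\p(n)=0$, so assume that $s=s_\p$ is finite. Let $F^N$ denote the $N$-th iterate of the relative Frobenius. A point $P$ is defined over $K_s^{1/p^N}$ if and only if $F^NP$ is defined over $K_s$.

\emph{Upper bound.} All slopes of the connected part $X^0$ are at least $s$. The Dieudonn\'e--Manin classification over $\Kb$ gives a constant $c$ such that $F^N$ kills $X^0[p^n]$ whenever $N\ge n/s+c$. Every point of $X[p^n](\Kb)$ lies in a fibre of $X[p^n]\to X^{\text{\'et}}[p^n]$ over a $K_s$-point. This fibre is a torsor under $X^0[p^n]$, so $F^N$ maps it to a single $K_s$-point. Hence $N_\p(n)\le n/s+O(1)$.

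\emph{Lower bound.} The slope filtration of $X$ is defined over $K$ (see \cite{Zink}). Dividing by the part of slope $>s$ gives an exact sequence
\begin{equation}\label{eq_ext}
0\to Y\to X'\to X^{\text{\'et}}\to0
\end{equation}
with $Y\ne0$ isoclinic of slope $s$.

We claim that \eqref{eq_ext} does not split over $K$. Write the $\p$-part of $\mathcal M$ as $\mathcal N^a$ with $\mathcal N$ irreducible. By theorem \ref{thm_p}(2), a splitting would give a retraction, over $U$, from the part of $\mathcal N^a$ of slope $\le s$ onto its slope zero part. The kernel would be a non-zero subobject of pure slope $s$. Its projection to one of the factors $\mathcal N$ would contradict theorem \ref{thm_p}(3). This proves the claim.

If all points of $X'(\Kb)$ were defined over $K_s$, the reduced subschemes of the $X'[p^j]$ would be \'etale subgroups splitting \eqref{eq_ext}. So there is $j_0$ such that $X'[p^{j_0}](\Kb)\not\subseteq X'(K_s)$.

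Now let $N=N_\p(n)$. The kernel of $F^N$ on $X'$ lies in $Y$. Again by Dieudonn\'e--Manin, it is killed by $p^m$ for some $m\le sN+O(1)$. Let $P\in X'[p^n](\Kb)$. It lifts to $X[p^n](\Kb)$, so $F^NP$ is defined over $K_s$. The fibre of $F^N$ over this point is a torsor under $\ker F^N$, and $p^m$ maps it to a single $K_s$-point. Thus $p^mP\in X'(K_s)$ for all such $P$. This forces $n-m<j_0$, whence $N\ge n/s-O(1)$.
\end{proof}

\begin{lemma}\label{lemma_etale}
Let $J\subseteq\mathcal P$, and suppose that $X_\p$ is \'etale for all $\p\in J$. Then $v(J)=\sum_{\p\in J}f_\p$ and $e(J)\ge d(J)$.
\end{lemma}
\begin{proof}
The equality is clear. The $F$-isocrystal $\mathcal M_J$ is unit-root, so by theorem \ref{thm_p}(4) its convergent and overconvergent geometric monodromy groups agree. By theorems \ref{thm_indep} and \ref{thm_p}(5), the Zariski closure of the image of $G_K$ on $\bigoplus_{\p\in J}V_\p$ contains, after extension of scalars, a semisimple group of dimension $d(J)$. Its derived Lie algebra therefore has dimension at least $d(J)$. This derived algebra lies in the Lie algebra of the image of $G_K$, by \cite[II.7.9]{Bor}.
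\end{proof}

\subsection{Proof of theorem \ref{thm_sep}}
\emph{The inequality $\beta_s(A)\le\gamma(A)$.} We may assume that $\gamma=\gamma(A)$ is finite. By lemmas \ref{lemma_stable} and \ref{lemma_shape}, it is enough to show that $|H|\ll_\varepsilon[K(H):K]^{\gamma+\varepsilon}$ when $H=H'\oplus H_p(\n)$ is as in proposition \ref{prop_product} and is contained in $A(K_s)$.

By proposition \ref{prop_insep}, $n_\p$ is bounded for every $\p$ such that $X_\p$ is not \'etale. At the cost of a bounded index we may suppose that these $n_\p$ vanish. Lemmas \ref{lemma_etale}, \ref{lemma_slope} and \ref{lemma_fixed} then give
\[
|H_p(\n)|=p^{\sum_tv(J_t(\n))}\le p^{\gamma\sum_te(J_t(\n))}\ll[K(H_p(\n)):K]^\gamma .
\]
Multiplying by the estimate of proposition \ref{prop_product} proves the inequality.

\medskip
\emph{The inequality $\beta_s(A)\ge\gamma(A)$.} We look for integers $n$ such that the constant field of $K(A[n])$ is small. The device we use, namely primes $\ell$ for which the numbers $\ell-1$ have a small common multiple, goes back to Erd\H os and Prachar (cf.\ \cite{Pra}).

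Let $\varphi\in G_K$ be a Frobenius element at a closed point of $U$, say of degree $a$ over $k$. It acts on each $T_\ell$, $\ell\neq p$, as the Frobenius endomorphism of the fibre. This endomorphism is killed by a separable polynomial $Q\in\Z[T]$ with $Q(0)\ne0$. If $Q$ splits modulo $\ell$ into distinct linear factors with non-zero roots, then $\varphi^{\ell-1}$ acts trivially on $A[\ell]$.

Let $n$ be the product of all such primes $\ell\le x$ other than $p$, and let $m$ be the least common multiple of the corresponding numbers $\ell-1$. Chebotarev's theorem gives $\log n\gg x$ for large $x$.

We claim that $\log m=o(x)$. Fix $y>1$. The prime powers up to $x/y$ contribute $O(x/y)$ to $\log m$. A larger prime power $q$ can divide $m$ only if $q\leq x$ and $jq+1$ is prime for some $j<y$. By Brun's sieve \cite{HaRi} there are $O_y(x/\log^2x)$ such $q$. Hence $\log m=O(x/y)+O_y(x/\log x)$, and the claim follows because $y$ is arbitrary.

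Since $\varphi^m$ fixes $A[n]$, the constant field of $K(A_I[n])$ has degree at most $am$ over $k$. By lemma \ref{lemma_uniform} there is a constant $C\geq1$ such that
\[
[K(A_I[n]):K]\le am\prod_{\ell\mid n}C\ell^{d_I}=n^{d_I+o(1)}\qquad(x\to\infty).
\]
This extension is separable, and $A$ has at least $n^{2\dim A_I}$ torsion points over it. Therefore $\beta_s(A)\ge2\dim A_I/d_I$ for every $I$, including the case $d_I=0$. \qed

\section{The exponent $\beta$}
In this section $K$ is a global function field and $\gamma=\gamma(A)$ is finite. We write $\gamma_p=\gamma_p(A)$.

\begin{proposition}\label{prop_degree}
Uniformly in $\n\in\Z_{\ge0}^{\mathcal P}$ we have $[K(H_p(\n)):K]\asymp p^{\delta(\n)}$.
\end{proposition}
\begin{proof}
Put $H=H_p(\n)$. The extension $K(H)/K$ is normal, and its separable degree is $\#G_K|_H$. By lemma \ref{lemma_fixed} this is $\asymp p^{\sum_te(J_t(\n))}$, and the exponent is the integral in the definition of $\delta(\n)$.

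The inseparable degree is $[K_s(H):K_s]$. Because $[K:K^p]=p$, the finite extensions of $K_s$ are exactly the fields $K_s^{1/p^N}$, of degree $p^N$. So the inseparable degree is $p^N$ with $N=\max_\p N_\p(n_\p)$, and proposition \ref{prop_insep} finishes the proof.
\end{proof}

\subsection{Proof of theorem \ref{thm_all}}
Assume first that $\mathcal P\ne\emptyset$. We check that $\delta(x)>0$ for $x\ne0$. Choose $\p$ with $x_\p>0$. Either $s_\p$ is finite, or $e(\{\p\})\ge f_\p/\gamma>0$ by lemmas \ref{lemma_etale} and \ref{lemma_slope}. In both cases $\delta(x)>0$.

The function $\delta$ is linear, with rational coefficients, on each cone of a finite rational subdivision of $\mathbb R_{\ge0}^{\mathcal P}$. Hence the supremum defining $\gamma_p$ is attained at an integral vector $\n_0$, and $\gamma_p$ is rational. Since $|H_p(\n)|=p^{\sum f_\p n_\p}$, proposition \ref{prop_degree} gives
\begin{equation}\label{eq_p}
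|H_p(\n)|\ll[K(H_p(\n)):K]^{\gamma_p}\quad\text{for all }\n,
\end{equation}
and the two sides have the same order of magnitude for $\n=t\n_0$, $t=1,2,\dots$. If $\mathcal P=\emptyset$, then \eqref{eq_p} is trivial and $\gamma_p=0$. Together with theorem \ref{thm_sep}, this shows in all cases that $\beta(A)\ge\max\{\gamma,\gamma_p\}$.

Conversely, let $\varepsilon>0$ and $b=\max\{\gamma+\varepsilon,\gamma_p\}$. For $H=H'\oplus H_p$ as in proposition \ref{prop_product}, that proposition and \eqref{eq_p} yield
\[
|H|\ll_\varepsilon[K(H):K(H_p)]^{\gamma+\varepsilon}\,[K(H_p):K]^{\gamma_p}\le[K(H):K]^b .
\]
By lemmas \ref{lemma_shape} and \ref{lemma_stable}, the bound $|H|\ll_\varepsilon[K(H):K]^b$ holds for every finite subgroup of $A(\Kb)$. In particular it holds for $H=A(L)_\tors$, and so $\beta(A)\le\max\{\gamma,\gamma_p\}$.

If $\gamma_p>\gamma$, we may choose $\varepsilon$ so that $b=\gamma_p$. The upper limit in the statement is then finite, and the fields $K(H_p(t\n_0))$ show that it is positive. \qed

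\begin{remark}
When $K$ has transcendence degree greater than one, the inseparable degree in proposition \ref{prop_degree} is still at least $p^N$. The proof therefore gives $\gamma\le\beta(A)\le\max\{\gamma,\gamma_p\}$. We have not determined the exact value of $\beta(A)$ in that generality.
\end{remark}

\subsection{Symplectic monodromy}\label{sect_example}
We now justify example \ref{ex_Sp}. Here $Z=\Q$ and $\gamma=2g/(2g^2+g)=2/(2g+1)$. The set $\mathcal P$ has one element, so $\gamma_p=f/(e(\mathcal P)+1/s)$, and it remains to show that $e(\mathcal P)=f^2$.

The overconvergent geometric monodromy group of $\mathcal M$ preserves the pairing given by a polarisation, and by theorem \ref{thm_indep} it has dimension $2g^2+g$. It is therefore $\Sp_{2g}$. The slope filtration is a self-dual flag whose first step is isotropic of dimension $f$, and its stabiliser acts on that step through the whole of $\GL_f$.

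By parts (4) and (5) of theorem \ref{thm_p}, the image of $G_K$ on $V_p$ is Zariski-dense in $\GL_f$. Its Lie algebra thus contains $\mathfrak{sl}_f$, and its determinant is infinite. Hence the Lie algebra is $\mathfrak{gl}_f$ and $e(\mathcal P)=f^2$, as required.

\end{document}
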